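\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\II}{\underline{\mathbb{I}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
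\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{int}
\newcommand{\ori}{\mathrm{or}}

\title[Closed manifolds with equivalent derived categories]{Closed manifolds with equivalent\\ derived categories of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 7$ we construct infinitely many pairwise non-homeomorphic closed manifolds whose derived categories of sheaves of abelian groups are equivalent, together with their dg enhancements. The equivalences come from the spherical twist on the Poincar\'e homology sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
For a space $X$ and a commutative ring $R$, the derived category $\D(X,R)$ of all sheaves of $R$-modules is enhanced by the dg category $\II(X,R)$ of h-injective complexes of injective sheaves. Schn\"urer \cite{Sch} lifted the six operations to these enhancements over a field, motivated in part by Fourier--Mukai functors. The basic question about such functors is how much of a space its derived category remembers. For varieties there are reconstruction theorems \cite{BO}, non-isomorphic partners \cite{Muk}, and even infinite families of partners \cite{Les}.

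The topological question was taken up by Harr \cite{Harr}. He calls two spaces a Fourier--Mukai pair if their enhanced derived categories of sheaves of abelian groups are equivalent. He proves that graphs, surfaces of finite type and the $3$-sphere are determined by these categories among locally compact triangulable spaces. He asks whether any non-homeomorphic triangulable spaces form a Fourier--Mukai pair, and knows of no example. We show that such pairs exist among closed smooth manifolds, and that not even finiteness holds there.

\begin{theorem}\label{t:main}
Let $P$ be the Poincar\'e homology sphere, let $n\geq7$, and put $N=P\times S^4\times (S^1)^{n-7}$. There are infinitely many pairwise non-homeomorphic closed smooth manifolds $M$, all homotopy equivalent to $N$, such that for every commutative ring $R$ the dg $R$-categories $\II(M,R)$ and $\II(N,R)$ are quasi-equivalent. In particular $\D(M,\bZ)\simeq\D(N,\bZ)$.
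\end{theorem}

The manifolds themselves are classical. They arise from Wall realization and are distinguished by a $\rho$-invariant, as in \cite{BL,LdM,Wall,CW}. What is new is the equivalence of their categories of sheaves. It cannot respect tensor products, by a theorem of Aoki (see \cite[1.1]{Harr}). We leave open whether the derived category of a closed manifold determines its homotopy type, and we prove nothing in dimensions below $7$.

\subsection{}
The proof has three parts. First we present the category of a closed manifold by an open manifold $X$ and a cooriented immersed sphere in $X$, which we call a wall. Certain surgeries on the closed manifold leave $X$ unchanged and alter the wall only near a M\"obius band. The effect of such a surgery on the homeomorphism type depends on the class of the band in $\pi_1(X)$.

Second, we show that the category does not see this class. The twist along the constant sheaf on $P$ takes the constant sheaf on a ball to that on its complement. Coning off the ball does nothing, whereas coning off the complement kills $\pi_1(P)$. Since coning off is a categorical operation, we obtain autoequivalences that act as if $\pi_1(P)$ were trivial.

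Third, we use them to move the band from an essential position to an inessential one, where the surgery only adds a homotopy sphere.

Several ingredients are borrowed. The twist is that of Seidel and Thomas \cite{ST}; for sheaves on ordinary spheres see \cite{KapS}. The kernels in section~\ref{sec:interval} are variants of Tamarkin's projector \cite{Tam} and of the quantized geodesic flow of \cite{GKS}. Walls imitate Legendrian handle attachment, and the gluing functor in \ref{sec:cones} is modelled on Efimov's Calkin construction \cite{Efi}. No microlocal theory is needed in the proofs.

\subsection{Plan of the article}
Section~\ref{sec:results} defines the manifolds and reduces Theorem~\ref{t:main} to a categorical statement, Theorem~\ref{t:transfer}, and a topological one, Proposition~\ref{p:surgery}. Section~\ref{sec:interval} provides explicit autoequivalences in one variable. The three parts of the proof occupy sections~\ref{sec:walls}, \ref{sec:twist} and \ref{sec:transfer}. Proposition~\ref{p:surgery} is proved in appendix~\ref{sec:surgery}.

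\subsection{Conventions}\label{sec:conv}
All functors are derived and $\bZ$-linear. We write $\Sh(X)$ for the presentable stable $\infty$-category of $\D(\bZ)$-valued sheaves on $X$. All our spaces are locally compact, Hausdorff and finite dimensional. Hence isomorphisms are detected on stalks, and $\Sh(X)\otimes\D(R)$ is the $R$-linear $\infty$-category associated with $\II(X,R)$. It therefore suffices to treat $R=\bZ$.

We use the six operations, the formula $\Sh(X\times Y)=\Sh(X)\otimes\Sh(Y)$, and the description of colimit preserving functors by kernels \cite{Vol,Scho}. Kernels are composed using that $\Gamma_c$ of a non-empty interval is $\bZ$, $0$ or $\bZ[-1]$ according as the interval is compact, half-open or open.

\subsubsection{Open gluing}\label{sec:open-gluing}
If $X=V\cup V'$ is an open cover, then $\Sh(X)$ is the pushout of $\Sh(V)\leftarrow\Sh(V\cap V')\to\Sh(V')$, taken along extensions by zero among presentable categories. We say that an autoequivalence $\Phi$ \textbf{is the identity on} an open subset $j\colon V\hookrightarrow X$ if we are given an isomorphism $\Phi j_!\cong j_!$. Then also $j^*\Phi\cong j^*$. An autoequivalence of $\Sh(V')$ which is the identity on $V\cap V'$ extends to one of $\Sh(X)$ which is the identity on $V$.

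\subsubsection{Closed gluing}\label{sec:closed-gluing}
For an accessible exact functor $\gamma\colon\mathcal C\to\mathcal B$ let $\Gl(\gamma)$ be the category of triples $(C,B,B\to\gamma C)$. It contains $\mathcal C$ as the triples with $B=0$. If $j$ and $i$ are complementary open and closed embeddings into $X$, then $\Sh(X)=\Gl(i^*j_*)$, see \cite[A.8]{HA}.

\subsubsection{Stretching}\label{sec:stretch}
Let $S$ be a manifold and let $S\times(-\infty,0]\subset F\subset U\subset S\times\bR$ with $F$ closed and $U$ open, both stable under decreasing the last coordinate $t$. Then there is a homeomorphism $U\cong S\times\bR$ over $S$ which fixes $F$ pointwise. To obtain it, rescale $\partial_t$ outside $F$ to a complete vector field on $U$.

\section{Description of the main results}\label{sec:results}

\subsection{The manifolds}

\subsubsection{A hypersurface}
Let $G\subset SU(2)$ be the binary icosahedral group. Its center is generated by $\iota=-1$. Put $P=SU(2)/G$ and $M_0=P\times S^4$, and identify $P$ with some $P\times\{\mathrm{pt}\}$.

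Choose two disjoint copies of $\RP^3\times D^4$ in $M_0\sm P$. The first is homotopic to the covering $SU(2)/\langle\iota\rangle\to P$, and the second lies in the interior of a ball. They exist by general position, because a stably trivial bundle of rank $4$ on $\RP^3$ is trivial. Fix $D^3\subset\RP^3$. Join the two copies of $D^3\times D^4$ by a $1$-handle which is attached along $D^3\times S^3$ and misses $P$. The result is a ball $B\subset M_0$.

The two copies of $(\RP^3\sm\Int D^3)\times S^3$ form a hypersurface $\Pi$ that separates $M_0\sm\Int B$. It is the unit interval bundle of the orientation line bundle $L$ of
\[
Z=Z_1\sqcup Z_2,\qquad Z_i=\RP^2\times S^3 .
\]
We write its points as $(z,x)$ with $x\in L_z$. Pullbacks of $L$ are again called $L$. A section of $L$ over $\Pi$ is the same as an odd function on the double cover $\wt\Pi=\wt Z\times[-1,1]$. Let $s_0(z,x)=x$ be the tautological section.

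\begin{definition}
A smooth section $s$ of $L$ over $\Pi$ is \textbf{admissible} if it is transverse to zero, equals $s_0$ where $|s_0|\geq\frac12$, and satisfies $|s|<\frac12$ elsewhere. It is \textbf{tame} if moreover some admissible section with the same zero set has no critical points on $\wt\Pi$.
\end{definition}

\subsubsection{The manifold of a section}
For admissible $s$ put
\[
C(s)=\{(y,u,v)\mid y\in\Pi,\ u\in[-1,1],\ v\in L_y,\ |v|\leq1,\ uv=s(y)\}.
\]
This is a $7$-manifold with corners. The coordinate $y$ identifies each face $u=\pm1$ with $\Pi$, and $(y,v)$ identifies the face $|v|=1$ with $\wt\Pi$. So $\partial C(s)$ does not depend on $s$.

The coordinates $(z,v,u)$ identify $C(s_0)$ with a bicollar of $\Pi$. We obtain a decomposition $M_0=Q_-\cup C(s_0)\cup Q_+\cup B$, where $Q_\pm$ is attached to the face $u=\pm1$ and $P\subset Q_+$. The bundle $L$ extends over $Q_-$, which consists of two copies of $(\RP^3\sm\Int D^3)\times D^4$. Define
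\[
M(s)=Q_-\cup C(s)\cup Q_+\cup B .
\]
Two admissible sections with the same zero set differ by a positive factor, so they are joined by a segment of admissible sections. Hence $M(s)$ depends only on the zero set of $s$, up to diffeomorphism.

\subsection{The two statements}
Let $\ell_i=\RP^1\times\{\mathrm{pt}\}\subset Z_i$. In $\pi_1(M_0)=G$, the loop $\ell_1$ represents $\iota$ and the loop $\ell_2$ is trivial.

\begin{theorem}\label{t:transfer}
There are closed tubular neighbourhoods $Z_i'$ of $\ell_i$ in $Z_i$, a diffeomorphism $\psi\colon Z_1'\to Z_2'$ covered by an isometry of $L$, and a small $\eta>0$ with the following property. Put
\[
O_i=\{(z,x)\in\Pi\mid z\in\Int Z_i',\ |x|<\eta/10\}.
\]
For $i=1,2$ let $s_i$ be a tame section which equals $s_0$ outside a compact subset of $O_i$. If $\psi$ carries $s_1|_{O_1}$ to $s_2|_{O_2}$, then $\Sh(M(s_1))\simeq\Sh(M(s_2))$.
\end{theorem}

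\begin{proposition}\label{p:surgery}
Given any such $Z_i'$, $\psi$ and $\eta$, one can choose for each $k\geq1$ a pair $(s_1,s_2)$ satisfying the hypotheses of Theorem~\ref{t:transfer} so that the following hold.
\begin{enumerate}
\item $M(s_2)$ is homeomorphic to $M_0$.
\item $M_k:=M(s_1)$ is homotopy equivalent to $M_0$.
\item For every $j\geq0$ the manifolds $M_k\times(S^1)^j$, $k\geq0$, are pairwise non-homeomorphic.
\end{enumerate}
\end{proposition}

Together these give $\Sh(M_k)\simeq\Sh(M_0)$. Tensoring with $\Sh((S^1)^{n-7})$ and $\D(R)$ proves Theorem~\ref{t:main}.

\section{Sheaves on an interval}\label{sec:interval}

In this section $S$ is a parameter space, and all kernels are relative to $S$. Endpoints of intervals are continuous functions on $S$.

\subsection{Unfolding}
Let $\bR_+=(0,\infty)$ with coordinate $d$. For $F\in\Sh(S\times\bR_+)$ let $\wh F\in\Sh(S\times\bR)$ be its transform under the kernel $\bZ_{\{-d<x\leq d\}}$. Let $\mathcal T\subset\Sh(S\times\bR)$ consist of all $E$ with $\Gamma_c(\{\sigma\}\times(x,\infty),E)=0$ for all $\sigma\in S$ and $x\in\bR$.

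\begin{lemma}\label{l:unfold}
The functor $F\mapsto\wh F$ is an equivalence $\Sh(S\times\bR_+)\simeq\mathcal T$. Its inverse has kernel $\bZ_{\{-d\leq x<d\}}[1]$.
\end{lemma}

\begin{proof}
The functor lands in $\mathcal T$ since $(x,\infty)\cap(-d,d]$ is half-open or empty. The interval $(-d,d]\cap[-d',d')$ is open if $d=d'$ and half-open otherwise. So one composition is the identity.

The set of $d>0$ with $x\in(-d,d]$ and $x'\in[-d,d)$ is a half-line, which is open if and only if $x\leq x'$. So the other composition has kernel $\bZ_{\{x\leq x'\}}$. Restriction to the diagonal maps it to the identity. On $E$, the fibre of this map has the stalks $\Gamma_c(\{\sigma\}\times(x,\infty),E)$.
\end{proof}

The definition gives, for $0<a<b$,
\begin{equation}\label{eq:table}
\begin{aligned}
\wh{\bZ_{(a,b]}}&=\bZ_{(a,b]}, &\qquad \wh{\bZ_{[a,b)}}&=\bZ_{(-b,-a]}[-1],\\
\wh{\bZ_{[a,b]}}&=\bZ_{(-a,b]}, & \wh{\bZ_{(a,b)}}&=\bZ_{(-b,a]}[-1].
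\end{aligned}
\end{equation}
We may allow $b=\infty$ in the right column, $a=b$ for the compact interval, and $a=0$ for the open one.

\subsection{Moving an end}\label{sec:end}
A family $g=(g_\sigma)_{\sigma\in S}$ of increasing homeomorphisms of $\bR$ acts on $\mathcal T$ by direct image. Let $\rho_g$ be the corresponding autoequivalence of $\Sh(S\times\bR_+)$. Assume that all $g_\sigma$ are the identity outside a compact interval $I\subset[-c,c]$.

\begin{lemma}\label{l:end}
\begin{enumerate}
\item The functor $\rho_g$ is isomorphic to the identity on the full subcategory of those $F$ for which $\wh F$ is constant on each $\{\sigma\}\times I$. This subcategory contains all sheaves extended by zero from $\{d>c\}$.
\item Assume that all $g_\sigma$ map $[-b,b]$ into $[-b_2,-b_1]$, where $0<b_1<b_2$. If $F$ is extended by zero from $\{d<b\}$, then $\rho_gF$ is supported in $\{b_1\leq d\leq b_2\}$, and its proper direct image on $S$ vanishes.
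\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such an $\wh F$ is naturally a pullback along the map that collapses $I$ to a point, and this map is invariant under $g$. The second claim is clear from the kernel.

(b) Here $\wh F$ is supported in $[-b,b]$, so $E=g_*\wh F$ is supported in $[-b_2,-b_1]$. By Lemma~\ref{l:unfold}, the stalk of $\rho_gF$ at $d$ is $E_{-d}[1]$. Its proper direct image is $E|_{x=0}=0$.
\end{proof}

If $S\times\bR_+$ is a collar of an end of a manifold $X$, with the end at $d=0$, then $\rho_g$ extends to $\Sh(X)$ by \ref{sec:open-gluing}. Part (a) then applies to all sheaves on $X$ whose restriction to the collar is as described.

\begin{example}\label{ex:push}
Let $\beta\geq\id$ be a family of increasing homeomorphisms of $(-1,1)$, and put $\alpha(x)=-\beta(-x)$. The kernel $\bZ_{\{\alpha(x)\leq x'\leq\beta(x)\}}$ is invertible. Indeed, after identifying $(-1,1)$ with $\bR_+$, formula \eqref{eq:table} shows that it is the kernel of $\rho_g$ for $g(d)=\beta(d)$ and $g(-d)=-\alpha(d)$. It maps $\bZ_{(a,b]}$ to $\bZ_{(\beta a,\beta b]}$ and $\bZ_{[a,b)}$ to $\bZ_{[\alpha a,\alpha b)}$. The kernel is invariant under $(x,x')\mapsto(-x,-x')$, so it defines an autoequivalence on the open unit interval bundle of any line bundle over $S$.
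\end{example}

\subsection{Rotation}

\begin{lemma}\label{l:rotate}
Let $L$ be a Euclidean line bundle on $S$ and let $\theta\colon S\to[0,2]$ be continuous. There is an invertible kernel $R_\theta$ on the open unit interval bundle of $L$ with the following properties, stated in local trivializations.
\begin{enumerate}
\item It is the identity where $\theta=0$. Where $\theta=2$ it is the functor $\varrho$ given by the reflection $x\mapsto-x$ followed by tensoring with $\ori_L[-1]$.
\item For $-1<a<b<1$ we have
\begin{align*}
R_\theta\bZ_{[a,b)}&=\bZ_{[a-\theta,b-\theta)} &&\text{if }a-\theta>-1,\\
R_\theta\bZ_{(a,b]}&=\bZ_{[2-\theta-b,\,2-\theta-a)}[-1] &&\text{if }2-\theta-a<1.
\end{align*}
\item Put $d=1-x$. If $F$ is supported in $\{d<c\}$ and $c<\theta<2-c$, then $R_\theta F$ is the image of $\wh F$ under $x\mapsto1-\theta-x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\theta<2$, let $R_\theta$ be the constant sheaf on
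\[
\{(x,x')\mid\ |x-x'|\leq\theta,\ |x+x'|<2-\theta\}.
\]
Its fibre over $x$ is $J_\theta(x)=[x-\theta,x+\theta]\cap(\theta-2-x,\,2-\theta-x)$.

Let $\theta,\theta'<2$ and $e=2-\theta-\theta'\geq0$. Comparing endpoints shows that the upper bound of $J_\theta(x)\cap J_{\theta'}(x'')$ is a closed one if and only if $x+x''<e$, and the lower bound is a closed one if and only if $x+x''>-e$. For $e>0$ the intersection is thus compact and non-empty when $|x-x''|\leq\theta+\theta'$ and $|x+x''|<e$, and half-open or empty otherwise. So $R_{\theta'}R_\theta\cong R_{\theta+\theta'}$. For $e=0$ it is open and non-empty when $x''=-x$, and half-open or empty otherwise. So $R_{2-\theta}R_\theta\cong\varrho$.

Hence $R_\theta$ is invertible where $0<\theta<2$. It is also invertible where $\theta<1$, since $R_1R_\theta\cong R_{1+\theta}$. Where $\theta>0$ we use the kernel $\varrho R_{2-\theta}^{-1}$, and we glue the two definitions where $0<\theta<2$. This gives (a).

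Under the first hypothesis of (b), the set $[a,b)\cap J_\theta(x')$ is compact and non-empty if $a\leq x'+\theta<b$, and half-open or empty otherwise. This is the first formula. Its mirror image for $R_{2-\theta}$ gives the second. For (c) note that $J_\theta(1-d)=[1-\theta-d,1-\theta+d)$ if $d<\theta<2-d$.
\end{proof}

\section{Walls}\label{sec:walls}

We describe all the categories $\Sh(M(s))$, for tame $s$, in terms of one open manifold.

\subsection{Adding a point}
For a pro-object $W=(W_\epsilon)$ of $\Sh(X)$ put
\[
\Sh(X)\langle W\rangle=\Gl\bigl(\operatorname{colim}_\epsilon\Hom(W_\epsilon,-)\colon\Sh(X)\to\D(\bZ)\bigr).
\]
This depends only on the category $\Sh(X)$ and the pro-object $W$. If $X=M\sm\{q\}$ and the $W_\epsilon$ are the constant sheaves on punctured open neighbourhoods of $q$, extended by zero, then $\Sh(X)\langle W\rangle=\Sh(M)$ by \ref{sec:closed-gluing}.

\begin{definition}
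A \textbf{wall} $w$ in a manifold $X$ is an immersion of a closed manifold $\Lambda$ as a cooriented hypersurface. Extend it to a local homeomorphism $c\colon\Lambda\times(-1,1)\to X$ compatible with the coorientation, and put
\[
W(w)=\bigl(c_!\,\bZ_{\Lambda\times[0,\epsilon)}\bigr)_{\epsilon\to0}.
\]
\end{definition}

Two choices of $c$ differ near $\Lambda\times\{0\}$ by a homeomorphism. So the pro-object $W(w)$ is well defined up to isomorphism.

\subsection{The wall of a section}
Let $X$ be the interior of $Q_-\cup(\Pi\times[-1,1])\cup Q_+$. Here $\Pi\times[-1,1]$ has coordinates $(y,u)$, and $Q_\pm$ is attached along $u=\pm1$ by the coordinate $y$. Choose a collar coordinate $d$ at the end of $X$ which equals $1-|s_0|$ on the middle piece.

Fix $\delta=1/100$ and a smooth odd non-decreasing function $h$ on $[-1,1]$ with $h(u)=u$ for $|u|\leq\frac34$ and $h=\pm(1-\delta)$ near $\pm1$. For admissible $s$, map the hypersurface
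\[
\{(\tilde y,u)\in\wt\Pi\times[-1,1]\mid s(\tilde y)=h(u)\}
\]
to $X$, and coorient it towards $s<h$. Continue it in $Q_\pm$ by the hypersurface $d=\delta$, cooriented towards the end in $Q_-$ and away from the end in $Q_+$. This defines a wall $w(s)$. Its source is homeomorphic to $\partial B=S^6$. Near $u=0$ it consists of the two sheets $u=\pm s(y)$, both cooriented towards increasing $u$.

\begin{proposition}\label{p:wall}
If $s$ is tame, then $\Sh(M(s))\simeq\Sh(X)\langle W(w(s))\rangle$.
\end{proposition}

\begin{proof}
Let $s'$ be admissible with the same zero set as $s$. For $y\in\Pi$ take the odd piecewise linear homeomorphism of the $u$-axis which sends $|s(y)|$ to $|s'(y)|$, is the identity for $|u|\geq\frac34$, and has no other break points. These form a homeomorphism of $X$ carrying $w(s)$ to $w(s')$. So we may assume that $s$ has no critical points.

Let $Z_s$ be the zero set of $s$. Gradient lines identify $\Pi$ with the unit interval bundle of $L|_{Z_s}$, with fibre coordinate $s$. We arrange that they are the original fibres where $|s_0|\geq\frac12$. Now the middle pieces of $U=M(s)\sm B$ and of $X$ are both the open unit interval bundle of $L$ over $Z_s\times[-1,1]$. As fibre coordinate $x$ we take $-v$ on $U$ and $s$ on $X$. Since $uv=s$, the identity of $Q_-$ is given by $x\mapsto x$ along $u=-1$, and the identity of $Q_+$ is given by $x\mapsto-x$ along $u=1$.

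The end of $U$ has a collar $S^6\times\bR_+$ whose coordinate near the end is $d$ on $Q_\pm$ and $1-|x|$ on the middle piece. Since $M(s)/B\cong M(s)$, we have $\Sh(M(s))=\Sh(U)\langle W\rangle$ for $W_\epsilon=\bZ_{\{0<d<\epsilon\}}$. It remains to find an equivalence $\Sh(U)\simeq\Sh(X)$ taking $W$ to $W(w(s))$.

Let $\tau\colon S^6\to[-\delta,\delta]$ depend only on $u$ on the middle piece. Let it be $\delta$ on $Q_-$ and for $u\leq-\frac14$, and $-\delta$ on $Q_+$ and for $u\geq\frac14$. First apply $\rho_g$ on $U$, where $g$ is supported in $[-3\delta,3\delta]$ and is the translation by $\tau$ on $[-\delta,\delta]$.

Next put $\theta=1+h(u)-\tau(u)$. This is $0$ near $u=-1$ and $2$ near $u=1$. By Lemma~\ref{l:rotate}(a), the following functors glue to an equivalence $\Sh(U)\simeq\Sh(X)$:
\[
\ori_L[1]\otimes-\ \text{ on }Q_-,\qquad \ori_L[1]\otimes R_\theta\ \text{ on the middle piece},\qquad \id\ \text{ on }Q_+.
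\]

We follow $W_\epsilon$ for $\epsilon<\delta$. By \eqref{eq:table} the unfolding of $\rho_gW_\epsilon$ is $\bZ_{(\tau-\epsilon,\tau]}[-1]$. Thus $\rho_gW_\epsilon$ is $\bZ_{\{\delta-\epsilon<d\leq\delta\}}[-1]$ where $\tau=\delta$, and it is $\bZ_{\{\delta\leq d<\delta+\epsilon\}}$ where $\tau=-\delta$. On the middle piece consider the part near $x=1$; the part near $x=-1$ is its mirror image. Apply Lemma~\ref{l:rotate}(b) for $|u|>\frac14$ and Lemma~\ref{l:rotate}(c) for $|u|<\frac12$. In each range $R_\theta$ yields
\[
\bZ_{[1-\theta-\tau,\ 1-\theta-\tau+\epsilon)}[-1]=\bZ_{[-h(u),\,-h(u)+\epsilon)}[-1].
\]
So on each range the image of $W$ is the tower $W(w(s))$. These are towers of ordinary sheaves, and the wall is embedded over the overlaps, so the identifications differ by locally constant signs. The signs define a local system of rank one on $S^6$, which is trivial.
\end{proof}

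\section{The twist on the Poincar\'e sphere}\label{sec:twist}

The goal of this section is Proposition~\ref{p:plus}. It lets homeomorphisms of a simply connected manifold act on sheaves on $P\times S^3\times\bR$.

\subsection{The twist}
Define an endofunctor of $\Sh(P)$ by $TF=\cofib(\Gamma(P,F)\otimes\bZ_P\to F)$.

\begin{lemma}\label{l:twist}
The functor $T$ is an equivalence.
\end{lemma}

\begin{proof}
Since $P$ is a closed oriented $3$-manifold, $T$ preserves colimits and has the left adjoint $T'F=\fib(F\to\Gamma(P,F)[3]\otimes\bZ_P)$. The compact object $\bZ_P$ and its right orthogonal $\ker\Gamma$ generate $\Sh(P)$ under colimits and shifts. On $\ker\Gamma$ the maps $\id\to T$ and $T'\to\id$ are invertible, and hence so is the counit $T'T\to\id$.

Since $P$ is a homology sphere, $T\bZ_P\cong\bZ_P[-2]$ and $T'\bZ_P\cong\bZ_P[2]$. The counit at $\bZ_P$ is therefore an element of $H^0\Hom(\bZ_P,\bZ_P)=\bZ$. By adjunction it is a generator, so it is invertible. Thus $T$ is fully faithful. Its image contains the generators.
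\end{proof}

Fix a closed ball $D\subset P$ and put $E_1=\bZ_D$ and $E_2=\bZ_{P\sm D}$. Then
\begin{equation}\label{eq:swap}
TE_1\cong E_2[1].
\end{equation}

\subsection{Cones}\label{sec:cones}
Let $V$ be a manifold and $E\in\Sh(V)$. A colimit preserving functor $\lambda\colon\Sh(V)\to\D(\bZ)$ has the form $\Gamma_c(V,K\otimes-)$. A transformation $E\otimes\lambda(-)\to\id$ is then a morphism $K\boxtimes E\to\bZ_\Delta$, that is, a morphism $K\to\mathcal Hom(E,\bZ_V)$. So among the functors $\lambda$ equipped with such a transformation there is a terminal one, namely
\[
\lambda_E=\Gamma_c(V,\mathcal Hom(E,\bZ_V)\otimes-).
\]

Let $\kappa$ be the inclusion of $S=\bR^3\times(2,\infty)$ into $\ol S=\bR^3\times(2,\infty]$. Let $e^R$ be the right adjoint of $E\boxtimes-\colon\Sh(S)\to\Sh(V\times S)$. The transformation $E\otimes\lambda_E\to\id$ induces $\lambda_E\otimes\id\to e^R$. Put
\[
\gamma_E=\cofib\bigl(\kappa_!(\lambda_E\otimes\id)\to\kappa_*e^R\bigr)\colon\Sh(V\times S)\to\Sh(\ol S).
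\]
Let $V^+$ be the one-point compactification of $V$, and let $\cone(V^+)$ be $V^+\times(2,\infty]$ with $V^+\times\{\infty\}$ collapsed to a point.

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item For an equivalence $\Phi\colon\Sh(V)\to\Sh(V')$ we have $\gamma_{\Phi E}\circ(\Phi\otimes\id)\cong\gamma_E$.
\item If $E$ has compact support in an open subset $V'\subset V$, then $\gamma_E$ is restriction to $V'\times S$ followed by $\gamma_{E|_{V'}}$.
\item For $E=\bZ_V$ we have $\Gl(\gamma_E)=\Sh(\cone(V^+)\times\bR^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the universal property of $\lambda_E$, and (b) from the formula for it. For (c), the space $\cone(V^+)\times\bR^3$ is the union of the open subset $V\times S$ and a closed copy of $\ol S$, onto which it retracts properly. Let $j$ and $i$ be the two embeddings and $\pi\colon V\times S\to\ol S$ the projection. Pushing $j_!\to j_*\to i_*i^*j_*$ forward to $\ol S$ gives $i^*j_*=\cofib(\pi_!\to\pi_*)$, and this is $\gamma_E$.
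\end{proof}

\subsection{A relative twist}
Let $A=P\times\bR^3\times\bR$ with last coordinate $r$, and let $O=P\times\Int D^3\subset P\times\bR^3$.

\begin{lemma}\label{l:relative}
There is an autoequivalence $\wt T$ of $\Sh(A)$ which is the identity on $O\times(-\infty,-3)$ and such that restriction to $\{r>0\}$ intertwines $\wt T$ with $T\otimes\id$.
\end{lemma}

\begin{proof}
We first find a compactly supported diffeomorphism $\sigma$ of $\{r<0\}$ which maps each segment $\{o\}\times[-2,-1]$, $o\in\ol O$, into a fibre of the projection $\pi\colon A\to\bR^4$.

Choose a nowhere vanishing vector field $\xi$ on $P$, with flow $\xi_t$. There is a smooth map $f\colon P\to\bR^3$ such that $a=df(\xi)$ vanishes nowhere. Indeed, this differential relation is open and has a formal solution. It is ample, since it meets each principal subspace in the empty set, the whole space, or the complement of a point. So convex integration applies \cite[18.4.1]{EM}. For small $\epsilon$ consider
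\[
P\times D^3\times[-\tfrac12,\tfrac12]\to A,\qquad
(p,z,t)\mapsto\bigl(\xi_{\epsilon t}(p),\ f(p)+\epsilon z,\ -\tfrac32+\epsilon\langle a(p),z\rangle\bigr).
\]
Along the graph of $(f,-\frac32)$, whose normal bundle is $\bR^4$, the normal derivative of this map is $\epsilon\bigl(\begin{smallmatrix}1&-a\\ a^{\mathsf t}&0\end{smallmatrix}\bigr)$. The matrix $\bigl(\begin{smallmatrix}1&-a\\ a^{\mathsf t}&c\end{smallmatrix}\bigr)$ has determinant $c+|a|^2$. So we can deform ours to the identity through invertible matrices, by first raising $c$ to $1$ and then shrinking $a$ to $0$. Hence the map is a tubular neighbourhood of the graph, isotopic in $\{r<0\}$ to the inclusion of $\ol O\times[-2,-1]$. Isotopy extension provides $\sigma$.

Apply \ref{sec:end} to the last factor of $A$, with $d=e^r$. We obtain an autoequivalence $\rho$ over $P\times\bR^3$ which is the identity on $\{r>0\}$. It takes each sheaf $F$ extended by zero from $O\times(-\infty,-3)$ to a sheaf supported in $\ol O\times[-2,-1]$ whose proper direct image on $\ol O$ vanishes. On this set $\pi\sigma$ factors through $\ol O$, so $\pi_!\sigma_*\rho F=0$. The map $\id\to T\otimes\id$ is invertible on $\ker\pi_!$. Therefore $\wt T=(\sigma_*\rho)^{-1}(T\otimes\id)\,\sigma_*\rho$ is as required.
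\end{proof}

\subsection{Killing the fundamental group}
From now on $Y=P\times S^3$.

\begin{proposition}\label{p:plus}
There is a simply connected topological $7$-manifold $Y^\sharp$ containing $Y_0=Y\times(-\infty,0)$ as an open subset, with the following properties.
\begin{enumerate}
\item The inclusion $Y_0\subset Y^\sharp$ is an isomorphism on homology.
\item Let $\phi$ be a compactly supported homeomorphism of $Y^\sharp$, and let $j$ be the inclusion of $V=Y_0\cap\phi^{-1}(Y_0)$ into $Y\times\bR$. There is an autoequivalence $\Theta$ of $\Sh(Y\times\bR)$ with $\Theta j_!\cong(\phi|_V)_!$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Embed $O$ in $Y$ using a disc in $S^3$. Let
\[
Y_-=\bigl(Y\times(-\infty,1)\bigr)\cup\bigl(O\times(-\infty,3)\bigr).
\]
Glue $A$ to $Y_-$ by identifying $O\times(-\infty,-3)\subset A$ with $O\times(2,3)\subset Y_-$, increasingly in the last coordinate. Radial rescaling in $\bR^3$ identifies $Y_-\cup A$ with $(Y\times(-\infty,1))\cup(O\times\bR)$. By \ref{sec:stretch}, $Y_-\cup A$ is thus homeomorphic to $Y\times\bR$ relative to $Y_0$.

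For $i=1,2$, compose $\gamma_{E_i}$ with restriction from $Y_-\cup A$ to $\{r>2\}=P\times S$, and let $\mathcal U_i$ be $\Gl$ of this functor. Extend $\wt T$ by the identity over $Y_-$. By \eqref{eq:swap} and Lemma~\ref{l:cone}(a), it intertwines the two gluing functors up to shift. So
\begin{equation}\label{eq:U1U2}
\mathcal U_1\simeq\mathcal U_2\quad\text{under }\Sh(Y_0).
\end{equation}

\emph{Step 2.} Let $V_1\subset P$ be an open ball slightly larger than $D$. Let $V_2$ be the complement of a closed ball slightly smaller than $D$. Then $E_i$ has compact support in $V_i$, and $V_1^+\cong S^3$ and $V_2^+\cong P$.

In a collar of the end of $V_i$, the sheaf $E_i$ is $\bZ_{\{d\geq a\}}$ or $\bZ_{\{d>a\}}$. By \eqref{eq:table} and \ref{sec:end}, moving $0$ to $-a$ or to $a$ gives an autoequivalence $\rho_i$ of $\Sh(V_i)$ with $\rho_i\bZ_{V_i}\cong E_i$. It is extended by the identity from a collar. Let $V_i^0\subset V_i$ be the complement of a larger closed collar.

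Put $A'=Y_-\cup\{r<1\}$. By \ref{sec:stretch} there is a homeomorphism from $Y_-\cup A$ onto $A'\cup(V_i\times\bR^4)$ which is the identity on $Y_-\cup\{r\leq0\}$ and over a neighbourhood of the support of $E_i$ in $P$. By Lemma~\ref{l:cone}(b) it does not affect the gluing functor. Now apply Lemma~\ref{l:cone}(a) to $\rho_i$, and then Lemma~\ref{l:cone}(c). We find that $\mathcal U_i$ is the pushout of
\begin{equation}\label{eq:pushout}
\Sh(A')\xleftarrow{\ j_!(\rho_i\otimes\id)\ }\Sh(V_i\times(0,1)\times\bR^3)\xrightarrow{\ j_!\ }\Sh(\wh V_i\times\bR^3),
\end{equation}
where $\wh V_i=(V_i\times(0,\infty))\cup\cone(V_i^+)$ and $j$ stands for the open inclusions.

\emph{Step 3.} The space $\wh V_1$ is $\bR^4$ minus a closed radial ray. It is homeomorphic to $V_1\times(0,\infty)$ relative to $V_1\times(0,1]$. Substitute this into \eqref{eq:pushout} and absorb $\rho_1$ into the right-hand term. This gives
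\begin{equation}\label{eq:U1}
\mathcal U_1\simeq\Sh\bigl(A'\cup(V_1\times\bR^4)\bigr)\simeq\Sh(Y\times\bR)\quad\text{under }\Sh(Y_0).
\end{equation}

\emph{Step 4.} In the space $A'\cup(\wh V_2\times\bR^3)$ take the open subset
\[
Y^\sharp=Y_-\cup\{r<0\}\cup(V_2^0\times\bR^4)\cup(\cone(V_2^+)\times\bR^3).
\]
The product of $\bR$ with the open cone on a homology sphere is a manifold, by the double suspension theorem of Cannon and Edwards \cite{Can}. So $Y^\sharp$ is a manifold. Up to homotopy it arises from $Y$ by coning off $V_2^0\simeq P\sm\{\mathrm{pt}\}$. This space is acyclic and carries $\pi_1(Y)$. Hence $Y^\sharp$ is simply connected and (a) holds.

The set $Y^\sharp$ meets the middle space of \eqref{eq:pushout} only over $V_2^0$, where $\rho_2$ is the identity. So we have a functor $\Sh(Y^\sharp)\to\mathcal U_2$ under $\Sh(Y_0)$. Let $C\subset Y^\sharp$ be the support of $\phi$. The diagram \eqref{eq:pushout} restricts to the complements of $C$ in its three spaces. Let $\mathcal U'$ be the pushout of the restricted diagram. Cover each of the three spaces by its intersection with $Y^\sharp$ and the complement of $C$, and interchange pushouts. This yields
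\[
\mathcal U_2\simeq\Sh(Y^\sharp)\sqcup_{\Sh(Y^\sharp\sm C)}\mathcal U'.
\]
Since $\phi_!$ is the identity on $Y^\sharp\sm C$, it extends to an autoequivalence of $\mathcal U_2$. Transporting it along \eqref{eq:U1U2} and \eqref{eq:U1} gives $\Theta$.
\end{proof}

\section{Moving the wall}\label{sec:transfer}

We now prove Theorem~\ref{t:transfer}. Let $X'=X\sm P$. The new end of $X'$ has collars of the form $Y\times\bR$, with the end at $t=+\infty$. We call a wall in $X'$ \textbf{positive} for such a collar if $\partial_t$ is transverse to it and points to its cooriented side wherever it meets the collar.

\subsection{Closing the end}
The autoequivalences of Proposition~\ref{p:plus} need not be the identity near $t=+\infty$. The next lemma removes this difficulty.

\begin{lemma}\label{l:close}
Let $w$ and $w'$ be positive walls. Let $\Theta$ be an autoequivalence of $\Sh(X')$ which is the identity on the complement of some $Y\times[a,\infty)$ and satisfies $\Theta W(w)\cong W(w')$. Then some autoequivalence of $\Sh(X)$ takes $W(w)$ to $W(w')$.
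\end{lemma}

\begin{proof}
Use the coordinate $d=e^{-t}$. Choose $b$ so that both walls miss $\{d\leq3b\}$, and $c>3b$ so that $\Theta$ is the identity on the complement of $\{d\leq c\}$. Let $g$ be a homeomorphism of $\bR$ supported in $I=[-c-3,2b]$ with $g([-b,b])\subset[-c-2,-c-1]$.

In the region $d\leq c+4$ we may thicken the walls along the collar lines. There the sheaves $W_\epsilon$ restrict on each line to finite sums of sheaves $\bZ_{(a',b']}$ with $a'>2b$. By \eqref{eq:table} their unfoldings are constant on $I$. So $\rho_g$ fixes $W(w)$ and $W(w')$ by Lemma~\ref{l:end}(a), and $\rho_g^{-1}\Theta\rho_g$ takes $W(w)$ to $W(w')$.

By Lemma~\ref{l:end}(b), $\rho_g$ moves sheaves on $\{d<b\}$ into the region where $\Theta$ is the identity. Hence $\rho_g^{-1}\Theta\rho_g$ is the identity on $\{d<b\}$, and it extends over $P$.
\end{proof}

\subsection{Two M\"obius bands}
Let $w_0=w(s_0)$. Near $Z\times\{0\}\subset X$ we have coordinates $(z,x,u)$, in which $w_0$ is given by $|x|=|u|$. Let $X^+$ be the component of the complement of $w_0$ that contains $P$. Near $Z\times\{0\}$ it is $\{u>|x|\}$. Its frontier is the union of $Z\times\{0\}$ and a $6$-manifold $\Omega$. This $\Omega$ is the interior of the connected sum of two copies of $D^3\times S^3$, so it is simply connected.

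Up to homotopy, $X^+\sm P$ is the complement of a $3$-complex in $M_0$. So its $\pi_2$ vanishes, and the inclusion of the end $Y$ is an isomorphism on $\pi_1$.

\subsubsection{Choice of a collar}
The sets $\{z\in\ell_i,\ |x|=u\leq\frac14\}$ are M\"obius bands with boundaries in $\Omega$. Join them by an annulus in $\Omega$ to get a Klein bottle $K$ in the frontier of $X^+$.

\begin{lemma}\label{l:collar}
There is a collar $Y\times\bR\subset X'$ which contains $K$, for which $w_0$ is positive, and whose lines are the $u$-lines near $\ell_i\times\{0\}$.
\end{lemma}

\begin{proof}
Push $K$ into $X^+$ along a vector field positively transverse to $w_0$ which equals $\partial_u$ near $\ell_i\times\{0\}$. By the remark on homotopy groups above, this map of a surface is homotopic in $X^+\sm P$ to a map into the end. Since $3+3<7$, general position extends the push to a proper embedding $K\times[0,\infty)\to X'$ which lies in $X^+$ for positive times and is radial near $P$. Choose a complete vector field on $X'$ which is tangent to these half-lines, radial near $P$, and equal to $\partial_u$ near $\ell_i\times\{0\}$. The points that flow into the end form a collar $Y\times\bR$ containing $K$.

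Call a point of $w_0$ bad if the field is not positively transverse there. The bad points in the collar form a closed set that is bounded above. None of them lies on $K$ or above a point of $K$. So there is a smooth function on $Y$ whose graph is strictly above the bad points and strictly below $K$. The region above this graph is the required collar.
\end{proof}

Choose $Z_i'$ and $\eta$ so small that $\{z\in Z_i',\ |x|,|u|\leq5\eta\}$ lies in the part of the collar where the lines are $u$-lines. After translating $t$, these sets and the part of $w_0$ in the collar lie in $\{t<-1\}$. Consider the bands and boxes
\begin{align*}
\mathfrak m_i&=\{z\in\ell_i,\ |x|\leq u=\eta\},\\
\mathfrak B_i&=\{z\in Z_i',\ |x|\leq2\eta,\ \eta/2\leq u\leq3\eta/2\}.
\end{align*}
We regard them, and the part of $w_0$ in the collar, as lying in $Y^\sharp$.

\subsubsection{An isotopy}

\begin{lemma}\label{l:isotopy}
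There are a diffeomorphism $\psi\colon Z_1'\to Z_2'$, covered by an isometry of $L$, and a compactly supported homeomorphism $\phi$ of $Y^\sharp$ which preserves $w_0$ with its coorientation and restricts to $\psi\times\id\colon\mathfrak B_1\to\mathfrak B_2$.
\end{lemma}

\begin{proof}
The obstructions to extending the smooth structure near $\{t\leq-1\}$ over $Y^\sharp$ lie in the groups $H^{m+1}(Y^\sharp,Y_0;\pi_m(\mathrm{Top}/O))$, see \cite[Essay IV]{KS}. These vanish by Proposition~\ref{p:plus}(a). So we may take $Y^\sharp$ to be smooth.

Since $w_0$ is positive, its sheets in the collar are local graphs over $Y$. The height of the highest sheet is a continuous function $Y\to[-\infty,\infty)$. Remove from $Y^\sharp$ everything strictly below this height, and also the double points of $w_0$. What remains is a manifold $H$ with boundary, homotopy equivalent to $Y^\sharp$. It is $2$-connected, since $Y^\sharp$ is simply connected and $H_2(Y)=0$.

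The bands $\mathfrak m_i$ are neatly embedded in $H$. Their boundaries are joined by an annulus in $K\cap\partial H$. Identify $\ell_1$ with $\ell_2$, and thereby $\mathfrak m_1$ with $\mathfrak m_2$, compatibly with this annulus. Since $H$ is $2$-connected, the two embeddings are homotopic as maps of pairs. Since $2\cdot2+2\leq7$, they are isotopic.

The set $\mathfrak B_i\cap H$ is a tubular neighbourhood of $\mathfrak m_i$. Its normal bundle is $\nu_i\oplus\bR$, where $\nu_i$ is the normal bundle of $\ell_i$ in $Z_i$ and $\bR$ is the $u$-direction. The isotopy induces an isomorphism $\nu_1\oplus\bR\cong\nu_2\oplus\bR$. The base is homotopy equivalent to a circle and $S^4$ is simply connected, so this isomorphism is homotopic to $\psi\oplus\id$ for an isometry $\psi\colon\nu_1\to\nu_2$.

Isotopy extension and uniqueness of tubular neighbourhoods now give a compactly supported isotopy of $H$ whose final map is $\psi\times\id$ on $\mathfrak B_1\cap H$. Near $\partial H$ the wall has no other sheet. So the isotopy extends across $\partial H$ to $Y^\sharp$, preserving $w_0$. By uniqueness of collars we can arrange that its final map is $\psi\times\id$ on all of $\mathfrak B_1$.
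\end{proof}

\subsection{Proof of Theorem~\ref{t:transfer}}
We take $Z_i'$, $\psi$ and $\eta$ as above. Let $s_1,s_2$ be as in the theorem. After multiplying them by positive functions we may assume that $|s_i|<\eta/10$ on $O_i$. Both walls $w(s_i)$ are then positive. The wall $w(s_1)$ differs from $w_0$ only in a compact subset of $\{|x|<\eta/10\}$. Choose a compact neighbourhood $F\subset\Int Z_1'\times(-\eta/10,\eta/10)$ of the projection of this subset to the $(z,u)$-space.

We first move the whole difference between $w(s_1)$ and $w_0$ into the box $\mathfrak B_1$. Choose a compactly supported diffeomorphism $(z,u)\mapsto(z,\mu(z,u))$ of $\Int Z_1'\times(-3\eta,3\eta)$ with $u\leq\mu\leq u+\eta$ everywhere and $\mu=u+\eta$ on $F$. Let $F'$ be the image of $F$, and write the inverse diffeomorphism as $(z,u)\mapsto(z,f_1(z,u))$. Apply the diffeomorphism for $|x|\leq4\eta$ and taper it off for $4\eta\leq|x|\leq5\eta$, where its support misses the wall. Away from $F'$ the image of $w(s_1)$ consists of the sheet $x=f_1(z,u)$, cooriented towards smaller $x$, and its mirror image.

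Let $0\leq\chi\leq1$ be a function which is $1$ near $F'$ and has compact support in $\Int Z_1'\times(\eta/2,3\eta/2)$. Put $f_2=\chi f_1+(1-\chi)u$. Then $u-\eta\leq f_1\leq f_2\leq u$. Choose a family $\beta_{(z,u)}\geq\id$ of homeomorphisms supported in $(-4\eta,4\eta)$ with $\beta(f_1)=f_2$, and with $\beta=\id$ where $f_1=f_2$. The kernel of Example~\ref{ex:push} is the diagonal near $F'$ and outside a compact set. Elsewhere it moves the sheets $x=\pm f_1$, thickened in the $x$-direction, to the sheets $x=\pm f_2$.

Altogether we obtain an autoequivalence $\Theta_1$ of $\Sh(X')$ which is the identity outside a compact subset of the collar, and a wall $w_1$ with $\Theta_1W(w(s_1))\cong W(w_1)$. The wall $w_1$ agrees with $w_0$ outside $\Int\mathfrak B_1$. Transport all choices by $\psi$ to obtain $\Theta_2$ and $w_2$ from $s_2$.

By Lemma~\ref{l:isotopy}, the homeomorphism $\phi$ carries $w_1$ to $w_2$. The open set $V$ of Proposition~\ref{p:plus}(b) contains the part of $w_1$ in the collar. It also contains $\{t<a\}$ for $a\ll0$, where $\phi$ is the identity. Hence the autoequivalence $\Theta$ given there extends by the identity to $\Sh(X')$, and it takes $W(w_1)$ to $W(w_2)$.

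Now Lemma~\ref{l:close} applies to $\Theta_2^{-1}\Theta\Theta_1$. Together with Proposition~\ref{p:wall} it gives
\[
\Sh(M(s_1))\simeq\Sh(X)\langle W(w(s_1))\rangle\simeq\Sh(X)\langle W(w(s_2))\rangle\simeq\Sh(M(s_2)).
\]
This proves Theorem~\ref{t:transfer}. \qed

\appendix

\section{The surgeries}\label{sec:surgery}

We prove Proposition~\ref{p:surgery}. The construction is the classical one for involutions \cite{BL,LdM,Wall}, carried out near a circle. Fix $k\geq1$. Let $(b_{ij})$ be the orthogonal sum of $k$ copies of the $E_8$ matrix. It is symmetric, even and unimodular, of rank and signature $8k$. We also write $\iota$ for the deck transformation of $\wt\Pi$.

\subsection{The sections}
We work in the preimage of $O_1$ in $\wt\Pi$. Start with $8k$ small disjoint standard $3$-discs $D_i\subset\{s_0\geq0\}$ whose boundaries $a_i$ form a trivial link of $2$-spheres in $\wt Z_1=S^2\times S^3$. Linking numbers of $2$-spheres in a $5$-manifold are skew-symmetric, and $\iota$ reverses the orientation of $\wt Z_1$. So $\lk(a_i,\iota a_j)$ is symmetric in $i$ and $j$.

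Push a finger of $a_i$ along an arc and through $\iota a_j$. This is possible within the preimage of $\Int Z_1'$, which is connected. At the same time $\iota a_i$ passes through $a_j$. The move changes $\lk(a_i,\iota a_j)$ by $\pm1$ if $i\neq j$ and by $\pm2$ if $i=j$, and we can choose the sign. The link $\bigcup a_i$ only undergoes an isotopy, along which we carry the discs. So we can achieve $\lk(a_i,\iota a_j)=b_{ij}$.

The discs project to disjoint embedded discs in $\Pi$. Ambient surgery on $Z$ along them gives the zero set of an admissible section $s_1$ which equals $s_0$ outside a compact subset of $O_1$. On $\wt\Pi$, the set $\{s_1\geq0\}$ arises from $\{s_0\geq0\}$ by deleting neighbourhoods of the $D_i$ and adding neighbourhoods of the $\iota D_j$.

Thus the cobordism $\{0\leq s_1\leq\frac12\}$ over $Z_1$ is built on $\wt Z_1\times\{\frac12\}$ from $8k$ handles of index $2$ and $8k$ handles of index $3$, with incidence matrix $\pm(b_{ij})$. It and both its ends are simply connected. So it is a $6$-dimensional h-cobordism, and hence a product \cite{Mil}. This shows that $s_1$ is tame. Transporting the construction by $\psi$ gives $s_2$, which is tame for the same reason.

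\subsection{The trace}
Let $(s^\tau)_{\tau\in[0,1]}$ be a family of sections from $s_0$ to $s_1$ whose zero sets sweep out the trace of the ambient surgeries. The spaces $\{uv=s^\tau(y)\}$, together with the unchanged remainder of $M_0$, form a cobordism $\mathcal W_k$ from $M_0$ to $M_k=M(s_1)$.

The function $\tau$ has one critical point on $\mathcal W_k$ for each $D_i$. Its Hessian is the sum of $uv$ and a form of signature $(3,3)$. So $\mathcal W_k$ arises from $M_0\times[0,1]$ by attaching $8k$ handles of index $4$. In the double cover $\wt Z_1\times[-1,1]^2$ of the first component of $C(s_0)$, the attaching spheres are
\[
A_i=\{(z,u,u)\mid(z,u^2)\in D_i\}.
\]
The cores of the handles lie in the two-sided hypersurface $\{u=v\}$.

Each $D_i$ is parallel to a disc $\Delta_i\subset\wt Z_1$. Doubling the regions between them gives disjoint $4$-balls in $\{u=v\}$ which are bounded by the $A_i$ and meet $\{u=v=0\}$ in the $\Delta_i$. Let $e_i$ be the class of the $4$-sphere formed by such a ball and the corresponding core. All these spheres lie in one two-sided hypersurface, so $e_i\cdot e_j=0$. The sphere $\iota A_j\subset\{u=-v\}$ meets this hypersurface transversally in $\iota a_j$. Therefore
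\begin{equation}\label{eq:form}
e_i\cdot e_j=0,\qquad e_i\cdot\iota e_j=\pm\lk(A_i,\iota A_j)=\pm\,\Delta_i\cdot\iota a_j=\pm b_{ij},
\end{equation}
with signs independent of $i$ and $j$.

\subsection{Proof of Proposition~\ref{p:surgery}}

(a) The same description applies to $s_2$. Now the attaching spheres lie in a ball of $M_0$, and by \eqref{eq:form} their linking matrix there is $\pm(b_{ij})$. So $M(s_2)$ is the connected sum of $M_0$ with a homotopy $7$-sphere. It is therefore homeomorphic to $M_0$.

(b) The attaching spheres are null-homotopic. So the identity of $M_0$ extends to a map $\mathcal W_k\to M_0\times[0,1]$ of degree one, whose kernel is the free $\bZ[G]$-module on the $e_i$. The intersection matrix of the kernel is $\pm\iota(b_{ij})$, which is invertible. Hence $M_k\to M_0$ is a homotopy equivalence, as in \cite[Thm.~5.8]{Wall}.

(c) For an oriented $8$-manifold with an orientation preserving involution $\iota$, let $\sign_\iota$ be the signature of the form $x\cdot\iota y$ on $H_4$. By \eqref{eq:form} we have $ge_i\cdot\iota g'e_j=\pm b_{ij}\delta_{gg'}$ in the universal cover $\wt{\mathcal W}_k$, for $g,g'\in G$. Classes coming from the boundary lie in the radical. So
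\[
\sign_\iota(\wt{\mathcal W}_k)=\pm|G|\cdot8k=\pm960k .
\]
Cap off the boundary component $\wt M_0=S^3\times S^4$ by $S^3\times D^5$. We obtain a manifold with a free involution, with boundary $\wt M_k$ and with $\sign_\iota=\pm960k$. For $k=0$ we take $S^3\times D^5$ itself.

Put $M_k'=\wt M_k/\langle\iota\rangle$, and suppose that $M_k'$ and $M_l'$ are homeomorphic. Gluing gives a closed topological manifold $\mathcal V$ with a free orientation preserving involution. By Novikov additivity, $\sign_\iota(\mathcal V)=\pm960k\pm960l$. On the other hand
\[
\sign_\iota(\mathcal V)=2\sign(\mathcal V/\iota)-\sign(\mathcal V)=0,
\]
because the signature of closed topological manifolds is multiplicative in finite coverings \cite{Scha}. Hence $k=l$.

Finally suppose that $M_k\times(S^1)^j\cong M_l\times(S^1)^j$. Passing to the coverings given by the centers of the fundamental groups, we get $M_k'\times(S^1)^j\cong M_l'\times(S^1)^j$. Let $j\geq1$. After a linear automorphism of the torus, this homeomorphism induces the identity on $\pi_1$ modulo torsion. It then lifts to
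\[
M_k'\times(S^1)^{j-1}\times\bR\cong M_l'\times(S^1)^{j-1}\times\bR .
\]
So $M_k'\times(S^1)^{j-1}$ and $M_l'\times(S^1)^{j-1}$ are h-cobordant. The Whitehead group of $\bZ/2\times\bZ^{j-1}$ vanishes \cite{BM}, so they are homeomorphic by the topological s-cobordism theorem \cite[Essay III]{KS}. By induction $M_k'\cong M_l'$, and therefore $k=l$. \qed

\end{document}
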